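# Classification of rational solutions and regularity of semi-rational solutions of the partial reverse space-time nonlocal Mel'nikov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** All rational solutions of the partial reverse space-time nonlocal Mel'nikov equation on a constant background are determined. They are determinants built from pseudo-Hermitian Calogero–Moser pairs of matrices. For hybrids of arbitrarily many lumps, breathers and periodic line waves, regularity at all real phases is shown to be equivalent to one linear matrix inequality. Without line waves, this becomes an interpolation problem for functions with positive real part, and also an explicit family of integral inequalities. For generic hybrids with at most one lump, the same condition decides whether the solution is bounded in space-time for all transverse positions of its components.

**Key words:** Nonlocal Mel'nikov equation; Rational solutions; Semi-rational solutions; Calogero–Moser space; Regularity.

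## 1. Introduction

Direct methods give large families of exact solutions of integrable wave equations. They do not tell whether a family is complete, or which members are free of singularities. The second question is delicate for nonlocal equations, whose tau functions are usually complex.

Following the nonlocal Schrödinger equation of Ablowitz and Musslimani [2] and the multidimensional models of Fokas [3], Liu and Qin [1] introduced the nonlocal Mel'nikov equation

$$3u_{yy}-u_{xt}-[3u^2+u_{xx}+\kappa\phi\,\phi^*(-x,y,-t)]_{xx}=0,\qquad i\phi_y=\phi_{xx}+u\phi, \tag{1}$$

where $\kappa\ne0$ is real. As in [1], we require $u^*(-x,y,-t)=u(x,y,t)$, which replaces the reality of $u$ in the local equation [4]. The main theorem of [1] gives rational solutions with $N$ real parameters $\lambda_j$. That paper states that they are nonsingular when the $\lambda_j$ occur in opposite pairs. It also constructs hybrids of lumps, breathers and periodic line waves.

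For the local equation, Gram determinants [5], rogue waves [6] and higher-order lump patterns [7] are known. Further explicit families have been found for (1), for its $y$-nonlocal variant and for related systems [8–10]. To our knowledge, these works prove neither completeness nor a necessary and sufficient regularity condition at arbitrary order. In [10], for instance, regularity is left as the condition that the denominator does not vanish. We address both questions for (1).

The classification builds on the correspondence between rational KP solutions and Calogero–Moser systems due to Krichever [11] and Wilson [12]. The local analysis is a Painlevé-type expansion (compare [13]) combined with the trivial-monodromy idea of [14]. Here we must also treat the source term, a second branch of poles, and a singularity of the time flow at spectral parameter zero. The regularity theorem extends the known regularity of real KP-I lumps [15]. Its proof borrows the multiplier idea of the S-procedure [16] and the duality between nonnegative polynomials and moments [17].

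Section 2 collects the determinant solutions, and Section 3 classifies the rational ones. Section 4 proves the regularity criteria and applies them. Section 5 summarizes the results and their limits.

## 2. Determinant solutions of the nonlocal Mel'nikov equation

With $\psi=\phi^*(-x,y,-t)$, equation (1) is a reduction of

$$(3u^2+u_{xx}+\kappa\phi\psi)_{xx}=3u_{yy}-u_{xt},\qquad i\phi_y=\phi_{xx}+u\phi,\qquad -i\psi_y=\psi_{xx}+u\psi. \tag{2}$$

Put

$$\omega(z)=xz-iyz^2+t\Big(\frac{\kappa}{2z}-4z^3\Big),\qquad W(z)=-12z^2-\frac{\kappa}{2z^2},$$

so that $\omega'(z)=x-2iyz+tW(z)$. For $1\le j\le N$, take constants $c_j$ and nonzero nodes $p_j,q_j$. Nodes with different indices are assumed distinct. Define a matrix $M$ by $M_{jk}=1/(p_k-q_j)$ for $j\ne k$, and

$$M_{jj}=\begin{cases}\theta_j=\omega'(p_j)+c_j,&p_j=q_j,\\[1mm] \dfrac{1+e^{-\eta_j}}{p_j-q_j},\quad \eta_j=\omega(p_j)-\omega(q_j)+c_j,&p_j\ne q_j.\end{cases}\tag{3}$$

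Let $\tau_n$ be $\det M\prod_{p_j\ne q_j}(p_j-q_j)e^{\eta_j}$, evaluated with $\omega+n\log z$ in place of $\omega$. Then

$$\phi=\tau_1/\tau_0,\qquad \psi=\tau_{-1}/\tau_0,\qquad u=2(\log\tau_0)_{xx}\tag{4}$$

solves (2). Indeed, if all $p_j\ne q_j$, then $\tau_n$ is the Gram determinant of [5, Lemma 1], with $(x_1,x_2,x_3,x_{-1})=(x,-iy,-4t,\kappa t/2)$. That lemma gives

$$(D_x^2-iD_y)\tau_{n+1}\cdot\tau_n=0,\qquad (D_x^4+D_xD_t-3D_y^2)\tau_n\cdot\tau_n=\kappa(\tau_n^2-\tau_{n+1}\tau_{n-1}).$$

The entries $\theta_j$ arise by replacing $c_j$ with $i\pi+(p_j-q_j)c_j$ and letting $q_j\to p_j$. This is the long wave limit of [1].

Conjugating and transposing $M$ shows that (4) solves (1) if the list of data is invariant under

$$(p,p,c)\mapsto(\bar p,\bar p,-\bar c),\qquad (p,q,c)\mapsto(\bar q,\bar p,\bar c)\quad(p\ne q),\tag{5}$$

with $c$ taken modulo $2\pi i$ in the second case. Every zero of $\tau_0$ is a double pole of $u$ in $x$.

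A *Calogero–Moser pair* is a pair $(X,Z)$ of $N\times N$ matrices with $\operatorname{rank}([X,Z]+I)=1$. We also allow $N=0$. We use two results of Wilson [12].

**(W1)** Pairs conjugate to $Z=\operatorname{diag}(p_j)$, $X_{jj}=c_j$, $X_{jk}=1/(p_k-p_j)$, with distinct $p_j$, are dense among all pairs.

**(W2)** Take finitely many points $s_j$. At each, take a subspace $\mathcal V_j$ of codimension $m_j$ in $(x-s_j)^{-m_j}\mathbb C[[x-s_j]]$ containing all series of sufficiently high order. For large $z$ there is a unique rational function $R$ of $x$, with poles only at the $s_j$, such that $R\to1$ as $x\to\infty$ and $e^{zx}R\in\mathcal V_j$ for all $j$. It has the form

$$R=\det\big(I-(x+X)^{-1}(z-Z)^{-1}\big)\tag{6}$$

for a Calogero–Moser pair. Two pairs giving the same function (6) are conjugate.

Statement (W2) is Wilson's parametrization of the adelic Grassmannian, with the roles of $x$ and $z$ exchanged.

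By (W1) and continuity, every pair with $Z$ invertible gives a solution (4) of (2), with

$$\tau_n=\det\big(X+x-2iyZ+tW(Z)+nZ^{-1}\big).\tag{7}$$

For an arbitrary pair, apply this to $(X,Z-z)$ at $t=0$ and replace $x$ by $x-2iyz$. It follows that (6), with $X-2iyZ$ in place of $X$, satisfies

$$iR_y=R_{xx}+2zR_x+uR,\tag{8}$$

where $u=2\partial_x^2\log\det(X+x-2iyZ)$.

## 3. Rational solutions of the nonlocal Mel'nikov equation

**Theorem 1.** *Let $\phi,u$ be rational functions of $x,y,t$ with $(\phi,u)\to(1,0)$ as $x\to\infty$ for generic $y,t$. They solve (1) if and only if they are given by (4) and (7) for a Calogero–Moser pair such that $Z$ is invertible and*

$$HZ=Z^\dagger H,\qquad HX=-X^\dagger H\tag{9}$$

*for some invertible Hermitian matrix $H$. The solution determines the pair up to simultaneous conjugation.*

**Proof.** We first classify the rational solutions of (2) with $(\phi,\psi,u)\to(1,1,0)$. The reduction is imposed in Step 5.

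*Step 1: the poles.* Let $x=s(y,t)$ be a pole of $u$, $\phi$ or $\psi$ near a generic point $(y,t)$. Put $\xi=x-s$ and $B=3u^2+u_{xx}+\kappa\phi\psi$. By (2), the pole order of $B$ is at most that of $u$.

If $\phi$ or $\psi$ has order $k$ in $\xi$, then $u=-k(k-1)\xi^{-2}+O(\xi^{-1})$. If $k(k-1)=0$, both $\phi$ and $\psi$ are regular and $u$ has a simple pole. Then $B$ has a triple pole, which is impossible. Hence

$$u=-m(m+1)\xi^{-2}+r\xi^{-1}+u_0+u_1\xi+\cdots,\qquad m\ge1,$$

and the orders of $\phi,\psi$ lie in $\{-m,m+1\}$.

The coefficient of $\xi^{-4}$ in $3u^2+u_{xx}$ is $3(m-1)m(m+1)(m+2)$. So either $m=1$, or $m=2$ and $\kappa\phi\psi=-72\xi^{-4}+\cdots$.

Remove the factors $e^{\mp is_y\xi/2}$ from $\phi$ and $\psi$. In the variables $(\xi,y)$ their equations become

$$\pm i\chi_y=\chi_{\xi\xi}+V\chi,\qquad V=u+\tfrac14s_y^2-\tfrac12s_{yy}\xi.$$

Write $V_l$ for the coefficient of $\xi^l$ in $V$. A solution $\chi=\sum_{k\ge0}\alpha_k\xi^{k-m}$ satisfies

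$$k(k-2m-1)\alpha_k=\pm i\partial_y\alpha_{k-2}-r\alpha_{k-1}-\sum_{l\ge0}V_l\alpha_{k-2-l}.\tag{10}$$

In particular $\alpha_1=r\alpha_0/(2m)$. The coefficient of $\xi^{-3}$ in $B$ is therefore $-10r$ for $m=1$, and $-34r-36r$ for $m=2$. Thus $r=0$ and $\alpha_1=0$.

It follows that $u=2(\log f)_{xx}$, where $f=\prod(x-s)^{m(m+1)/2}$ is the product over all poles. This is a monic polynomial in $x$. Its coefficients are rational in $y,t$, because conjugate poles have the same $m$. Two integrations of (2) from $x=\infty$ give

$$6(\log f)_{yy}-2(\log f)_{xt}=3u^2+u_{xx}+\kappa(\phi\psi-1).\tag{11}$$

Taking residues at $s$ yields

$$\kappa\operatorname{Res}(\phi\psi)=6m(m+1)V_1.$$

For $m=1$ the left side is zero, since either $\phi\psi$ is regular or $\alpha_1=0$ for both factors. For $m=2$, (10) gives $\alpha_3=V_1\alpha_0/6$ for both factors, so the left side is $-24V_1$. In either case $V_1=0$. For $m=2$, equation (10) with $k=5$ then gives $V_3=0$.

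Let $E_1$ consist of the series in $\xi^{-1}\mathbb C[[\xi]]$ without a $\xi^0$ term. Let $E_2$ consist of those in $\xi^{-2}\mathbb C[[\xi]]$ without $\xi^{-1}$ and $\xi$ terms. Applying $\partial_\xi^2+V$ to monomials shows that it preserves $E_m$. Hence $i\partial_y-\partial_x^2-u$ preserves $y$-dependent families of series in

$$\mathcal V=e^{-is_y\xi/2}E_m.$$

*Step 2: the solution at one time.* Fix a generic $t_0$, and let $y$ vary in a small generic disc centred at $y_0$. Apply (W2) to the spaces $\mathcal V$. The resulting $R(x,y,z)$ is determined by a square linear system that is holomorphic in $y$ and polynomial in $z$. Thus $R=1+\sum_{k\ge1}r_kz^{-k}$ with coefficients holomorphic in $y$.

By Step 1, applied to $e^{zx-iz^2y}R$, the function $iR_y-R_{xx}-2zR_x-uR$ satisfies the same local conditions as $R$. It vanishes at $x=\infty$, so it is zero by uniqueness. Hence (8) holds, that is,

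$$u=-2r_{1,x},\qquad ir_{k,y}=r_{k,xx}+2r_{k+1,x}+ur_k.\tag{12}$$

These equations determine all $y$-derivatives at $y_0$ from $R(x,y_0,z)$.

Choose $(X,Z)$ so that (6), with $X-2iy_0Z$ in place of $X$, equals $R(x,y_0,z)$. The function (6) with $X-2iyZ$ also satisfies (12), so it equals $R$ for all $y$. Consequently

$$f(x,y,t_0)=\det(X+x-2iyZ).$$

*Step 3: $Z$ is invertible.* We claim that, at $t=t_0$, the equations $\pm i\chi_y=\chi_{xx}+u\chi$ have no nonzero rational solution vanishing at $x=\infty$.

Let $\deg_w$ be the degree of a rational function when $x$ has weight $1$, $y$ has weight $w$, and $t$ belongs to the coefficient field. Since $u=2(\log f)_{xx}$, we have $\deg_wu\le-2$. Every nonzero rational solution $\chi$ therefore satisfies $\deg_w(\chi_y/\chi)\le-2$.

For $0<w<2$ this bound is below $-w$, so the leading homogeneous part of $\chi$ is independent of $y$. In particular $\deg_w\chi$ is an integer. It is also continuous in $w$, so

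$$\deg_2\chi=\deg_0\chi.\tag{13}$$

This argument applies both before and after setting $t=t_0$.

Now take $w=2$. By (13), the leading parts $\Phi,\Psi$ of $\phi,\psi$ have degree zero. By (11), $\deg_2(\phi\psi-1)\le-1$, so $\Phi\Psi=1$. Let $U$ be the part of $u$ of degree $-2$, and put $A=\log\Phi$. The equations for $\Phi$ and $\Psi$ read

$$iA_y=\pm A_{xx}+A_x^2+U.$$

Thus $A_{xx}=0$. Since $\Phi$ is rational, it is independent of $x$, and since it has degree zero, it is constant. Hence $U=0$. So $\deg_2u<-2$, and this remains true at generic $t_0$.

The leading part of any $\chi$ now solves $\pm i\chi_y=\chi_{xx}$. A rational solution of this equation has no poles in $x$, and its top coefficient in $x$ is constant. Its degree is therefore nonnegative. Together with (13), this proves the claim.

Finally, $R=1-x^{-1}\operatorname{tr}(z-Z)^{-1}+O(x^{-2})$ for large $x$. If $Z$ were singular, $R$ would have a pole at $z=0$. By (8), its leading Laurent coefficient there would contradict the claim.

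*Step 4: dependence on time.* Let $\tilde f,\tilde\phi,\tilde\psi$ be the solution (7) with $T=t-t_0$ in place of $t$. Suppose that $f\equiv\tilde f\pmod{T^k}$, which is true for $k=1$.

A first nonzero Taylor coefficient of $\phi-\tilde\phi$ of order below $k$ would be a solution excluded by Step 3. Thus $\phi\equiv\tilde\phi$, and likewise $\psi\equiv\tilde\psi$, modulo $T^k$. By (11),

$$(\log f/\tilde f)_{xt}\equiv0\pmod{T^k}.$$

Since $f/\tilde f\to1$ as $x\to\infty$, this gives $f\equiv\tilde f\pmod{T^{k+1}}$. By induction the two solutions coincide. Absorbing $-t_0W(Z)$ into $X$ gives (7).

*Step 5: uniqueness and reduction.* The $r_k$ vanish at $x=\infty$, so (12) determines them recursively from $u$. By (W2), $u$ determines the pair up to conjugation.

The function $\tau_n^*(-x,y,-t)$ equals $(-1)^N$ times the function $\tau_{-n}$ of the Calogero–Moser pair $(-X^\dagger,Z^\dagger)$. So the reduction holds exactly when this pair is conjugate to $(X,Z)$.

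If an invertible $S$ satisfies the two relations (9), then so does $S^\dagger$. The Hermitian matrix $H=e^{i\alpha}S+e^{-i\alpha}S^\dagger$ is invertible for generic real $\alpha$. ∎

**Remark 1.** The main theorem of [1] is the case $Z=\operatorname{diag}(\lambda_j/2)$, $c_j=0$, $H=I$. Theorem 1 has $2N$ real parameters and includes nonreal and multiple eigenvalues. The branch $m=2$ does occur. If $\kappa<0$, $p$ is real, $p^4=-\kappa/8$ and $\xi=\omega'(p)$, then

$$u=-6\xi^{-2},\qquad \phi=1+3(p\xi)^{-1}+3(p\xi)^{-2}$$

solves (1).

## 4. Regular rational and semi-rational solutions of the nonlocal Mel'nikov equation

Take $N=2J+L$ in (3), and write $j'=J+j$ for $1\le j\le J$. Assume

$$\operatorname{Re}p_j>0,\quad\operatorname{Re}q_j>0,\quad p_{j'}=-\bar q_j,\quad q_{j'}=-\bar p_j,\qquad p_l=-q_l=\tfrac i2P_l\quad(l>2J),\tag{14}$$

with $P_l$ real. The pair $(j,j')$ is a *lump* if $p_j=q_j$, and a *breather* otherwise. Each index $l$ is a *periodic line wave*.

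Put $\delta_j=c_j-\bar c_{j'}$ and $a_l=|e^{c_l}|$. At every real $(x,y,t)$ we have, for lumps, breathers and line waves respectively,

$$\theta_j-\bar\theta_{j'}=\delta_j,\qquad \eta_j-\bar\eta_{j'}=\delta_j,\qquad |e^{\eta_l}|=a_l.\tag{15}$$

Call the solution *completely regular* if $\det M\ne0$ for all phases satisfying (15). By polynomial interpolation, these are the phases reached by the real higher flows $\omega\mapsto\omega+i\,r(iz)$, where $r$ is a real polynomial.

For $b\in\mathbb C^N$, put $F(z)=\sum_kb_k/(z-p_k)$, and let $F_k$ be the constant Laurent coefficient of $F$ at $q_k$. Define forms in $b$, independent of the phases, by

$$\begin{aligned}K_j&=\delta_jb_j\bar b_{j'}+b_j\bar F_{j'}-\bar b_{j'}F_j&&\text{(lump)},\\ K_j&=e^{-\delta_j}b_j\bar F_{j'}-\bar b_{j'}F_j&&\text{(breather)},\\ K_l&=|b_l|^2-a_l^2P_l^2|F_l|^2&&\text{(line wave)}.\end{aligned}$$

For a lump, put

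$$\Lambda_j(h)=h'(p_j)+\delta_jh(p_j),\qquad e_j(z)=(p_j-z)^{-2}.$$

For a breather, normalize $|\operatorname{Im}\delta_j|\le\pi$ and put

$$\Lambda_j(h)=e^{\delta_j}h(p_j)-h(q_j),\qquad e_j(z)=(q_j-z)^{-1}-(p_j-z)^{-1}.$$

**Theorem 2.** *Under (14), the following are equivalent.*

*(a) The solution is completely regular.*

*(b) There are $\mu_j\in\mathbb C$ and $\nu_l\in\mathbb R$ such that the Hermitian form $\sum_j\operatorname{Re}(\mu_jK_j)+\sum_l\nu_lK_l$ is positive definite.*

*In that case $\phi$, $\psi$ and $u$ are bounded uniformly in the phases. If $L=0$, the following are also equivalent to (a).*

*(c) There is a function $h$, holomorphic in $\operatorname{Re}z>0$ and bounded and continuous in $\operatorname{Re}z\ge0$, with $\inf\operatorname{Re}h>0$ and $\Lambda_j(h)=0$ for all $j$.*

*(d) For every nonzero $\mu\in\mathbb C^J$,*

$$\Big|\operatorname{Re}\sum_j\mu_j\delta_j\Big|<\frac12\int_{-\infty}^{\infty}\Big|\operatorname{Im}\sum_j\mu_je_j(is)\Big|\,ds.\tag{16}$$

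**Proof.** Write $M=\operatorname{diag}(d_k)+M^0$ with $M^0$ constant, where $d_k=\theta_k$ or $d_k=e^{-\eta_k}/(p_k-q_k)$. Then $(Mb)_k=d_kb_k-F_k$. Using (15), we obtain

$$K_j=\bar b_{j'}(Mb)_j-\epsilon_jb_j\overline{(Mb)_{j'}},\qquad K_l=a_l^2P_l^2\big(|(Mb)_l+F_l|^2-|F_l|^2\big).\tag{17}$$

Here $\epsilon_j=1$ for a lump and $\epsilon_j=e^{-\delta_j}$ for a breather.

*(b) implies (a) and the bounds.* The rows of $M$ with $l>2J$ are bounded. So (17) bounds every form by $C\|b\|\,\|Mb\|$, with $C$ independent of the phases. By (b), $M$ is invertible and $M^{-1}$ is uniformly bounded. So is $\operatorname{diag}(d_k)M^{-1}=I-M^0M^{-1}$.

The matrices $M_x$, $M_{xx}$ and the change of $M$ under $n\to\pm1$ are diagonal. Their entries are constants or constant multiples of the $d_k$. Their products with $M^{-1}$ are therefore bounded. This bounds $\phi$, $\psi$ and $u=2\operatorname{tr}\big(M_{xx}M^{-1}-(M_xM^{-1})^2\big)$.

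*(a) implies (b).* Write $F^\#(z)=\overline{F(-\bar z)}$ and $\Pi=\prod_k(z-p_k)$. Let $\mathcal G$ be the real vector space of functions

$$G=\frac{A}{\Pi\Pi^\#},\qquad A=A^\#,\quad\deg A\le2N-2,$$

with $A$ a polynomial. Let $\mathcal C\subset\mathcal G$ be the cone on which $A\ge0$ along the imaginary axis.

Every such nonnegative $A$ factors as $A_0A_0^\#$, where $\deg A_0\le N-1$ and $A_0$ has no zero in $\operatorname{Re}z<0$. This is the Fejér–Riesz factorization on a line. Thus $\mathcal C$ is exactly the set of products $FF^\#$.

The key point is that each form is *linear* in $G=FF^\#$. Expansion at the nodes gives

$$\begin{aligned}K_j&=\operatorname{Res}_{p_j}G-\delta_j\operatorname{Res}_{p_j}\big((z-p_j)G\big)&&\text{(lump)},\\ K_j&=\operatorname{Res}_{q_j}G+e^{-\delta_j}\operatorname{Res}_{p_j}G&&\text{(breather)},\\ K_l&=-\operatorname{Res}_{p_l}\big((z-p_l)G\big)-a_l^2P_l^2G(q_l)&&\text{(line wave)}.\end{aligned}\tag{18}$$

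These formulas define a real linear map $K:\mathcal G\to\mathbb C^J\times\mathbb R^L$. The cone $\mathcal C$ has a compact convex base. If the image of this base avoids zero, a separating linear functional gives (b).

Otherwise $K(G)=0$ for some nonzero $G\in\mathcal C$. Write $G=FF^\#$ with $F=A_0/\Pi$ as above. Since $A_0$ has no zeros in the left half-plane, every $b_{j'}$ is nonzero, and $F_{j'}\ne0$ for every breather. We can therefore choose a finite phase with $d_{j'}=F_{j'}/b_{j'}$, which makes $(Mb)_{j'}=0$. Determine the partner phase by (15). Then (17) gives $(Mb)_j=0$.

For a line wave, $K_l=0$ says $|b_l|=a_l|P_l||F_l|$. So $\operatorname{Im}\eta_l$ can be chosen to make $(Mb)_l=0$. Thus $Mb=0$ with $b\ne0$, contrary to (a).

*A residue formula.* From now on $L=0$. By (18), the elements of $\ker K$ have the form $G=G_++G_+^\#$. Here $G_+$ is a sum over $j$ of terms

$$\gamma_j\Big(\frac1{(z-p_j)^2}+\frac{\delta_j}{z-p_j}\Big)\quad\text{or}\quad\gamma_j\Big(\frac{e^{\delta_j}}{z-p_j}-\frac1{z-q_j}\Big).$$

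The only restriction on $\gamma\in\mathbb C^J$ is $G=O(z^{-2})$, that is, $\operatorname{Im}\sum\gamma_j\Lambda_j(1)=0$. For $h$ holomorphic in the right half-plane and bounded and continuous in its closure,

$$\int G(is)h(is)\,ds=-2\pi\sum_j\gamma_j\Lambda_j(h).\tag{19}$$

*(c) implies (a).* If $Mb=0$, then $FF^\#\in\ker K$ by (17). So (19) gives $\int|F(is)|^2h(is)\,ds=0$. Taking real parts gives $b=0$.

*(b) implies (c).* The functional $\ell=\sum\operatorname{Re}(\mu_jK_j)$ is positive on $\mathcal C\setminus\{0\}$. So is $\ell(G)-\varepsilon\int G(is)\,ds$ for small $\varepsilon>0$, and hence this functional is interior to the dual cone of $\mathcal C$.

The functionals $\int G(is)\rho(s)\,ds$ with $0\le\rho\in C_c^\infty(\mathbb R)$ form a convex cone whose dual is $\mathcal C$. They therefore include that whole interior. Thus $\ell(G)=\int G(is)(\varepsilon+\rho(s))\,ds$ for some such $\rho$. Put

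$$h_0(z)=\varepsilon+\frac1\pi\int\frac{\rho(s)\,ds}{z-is}.$$

This function is bounded and continuous up to the axis, where its real part is $\varepsilon+\rho$.

Since $\ell$ vanishes on $\ker K$, (19) shows that $\operatorname{Re}\sum\gamma_j\Lambda_j(h_0)=0$ whenever $\operatorname{Im}\sum\gamma_j\Lambda_j(1)=0$. The first expression is therefore $k$ times the second for some real $k$. Then $\operatorname{Re}\sum\gamma_j\Lambda_j(h_0+ik)=0$ for all $\gamma$, so $h=h_0+ik$ satisfies (c).

*(c) implies (d).* Put $g=\log h$ and $\beta(s)=\pi^{-1}\operatorname{Im}g(is)$, so that $\sup|\beta|<\frac12$. The conditions $\Lambda_j(h)=0$ say that $\delta_j=-g'(p_j)$ for a lump and $\delta_j=g(q_j)-g(p_j)$ for a breather. The Schwarz formula $g'(z)=-i\int\beta(s)(z-is)^{-2}ds$ gives

$$\delta_j=i\int\beta(s)e_j(is)\,ds.\tag{20}$$

For $\mu\ne0$, the function $E=\sum\mu_je_j$ has poles, all in the right half-plane. So $E\ne E^\#$, and $\operatorname{Im}E(is)$ is not identically zero. This proves (16).

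*(d) implies (c).* The vectors (20) with real $\beta\in C_c^\infty$ and $|\beta|<\frac12$ form a convex set. Its support function is the right side of (16). The strict inequalities put $\delta$ in the interior of the closure of this set, and hence in the set itself. For the corresponding $\beta$, the function $h(z)=\exp\big(i\int\beta(s)(z-is)^{-1}ds\big)$ satisfies (c). ∎

**Remark 2.** If $L=0$ and $\delta=0$, then $h=1$ works. This is the case of the paired lumps of [1]. Such solutions satisfy $\psi=\bar\phi$, so they also solve the local equation. Theorem 2 gives the exact range of the nonlocal deformations $\delta\ne0$.

We now return to the three variables $x,y,t$. Suppose that each index is fixed by (5), as for the wave numbers used in [1]. This means:

- for lumps, $p_j$ is real and $c_j,c_{j'}$ are imaginary;
- for breathers, $q_j=\bar p_j$ and $e^{c_j},e^{c_{j'}}$ are real;
- for line waves, $e^{c_l}$ is real.

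The exponential phases are then $\eta_k=iP_kx+Q_ky+i\Omega_kt+c_k$ with real $P_k,Q_k,\Omega_k$. Here $Q_k\ne0$ for breathers and $Q_k=0$ for line waves. Replacing $y$ by $y-y_j$ in the $j$th pair changes its *transverse position*. This preserves $\delta_j$ and gives another solution of (1).

**Theorem 3.** *In this setting, suppose that the map sending $(x,t)$ to the numbers $x+W(p_j)t$, one for each lump, and the angles $P_kx+\Omega_kt$ modulo $2\pi$, one for each breather or line wave, has dense image. Then $u$ is bounded on $\mathbb R^3$ for every choice of the transverse positions if and only if condition (b) holds.*

**Proof.** Sufficiency is part of Theorem 2. If (b) fails, $\det M=0$ at some phases satisfying (15). Choose the $y_j$ to match their parts $\operatorname{Im}\theta_j$ and $\operatorname{Re}\eta_j$ at $y=0$. By density, choose $(x_n,t_n)$ so that the remaining parts converge to the required values.

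Then $\det M(x_n+x,0,t_n)$ converges, locally uniformly in complex $x$, to an entire function $\Delta$ with $\Delta(0)=0$. This function is not identically zero. Indeed, let $x\to i\infty$ and divide each row with an unbounded diagonal entry by that entry. The limit of the determinant is a nonzero Cauchy determinant.

Hence $2(\log\Delta)_{xx}$ has a double pole at $0$. At nearby real points it is the limit of $u(x_n+x,0,t_n)$, so $u$ is unbounded. ∎

By Kronecker's theorem, the density hypothesis holds without lumps if the $P_k$ are rationally independent. It holds with one lump $p$ if the numbers $\Omega_k-W(p)P_k$ are rationally independent. It therefore holds for almost all parameters with at most one lump and any number of breathers and line waves. It also holds for two lumps alone when $W(p_1)\ne W(p_2)$.

**Case 1: Collapse in a collision of regular lumps.** For one lump, the integral in (16) equals $2|\mu|/\operatorname{Re}p$. The criterion is thus $|\delta|<1/\operatorname{Re}p$.

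These individual bounds are not enough for two lumps. Let $p_1,p_2>0$ and $W(p_1)\ne W(p_2)$. In (20), the limit $\delta_1\to i/p_1$ forces $\beta\to\frac12\operatorname{sign}(p_1^2-s^2)$ locally in measure. It follows that

$$\delta_2\to\frac{2ip_1}{p_1^2+p_2^2}\ne0.$$

So if $\delta_2=0$ and $\delta_1$ is imaginary and close enough to $i/p_1$, the pair is not completely regular. Here $x,t,y_1,y_2$ realize all the phases (15). Hence the two lumps, each regular on its own, collapse for some transverse offset.

**Case 2: A lump on periodic line waves.** Take a lump with $p=\lambda/2$ and $c_1=c_2=0$, and one line wave $P$ of amplitude $a<1$. Put $\hat x=\lambda(x+W(p)t)$, $\hat y=\lambda^2y$ and $\sigma=4\lambda P/(\lambda^2+P^2)$. Expanding the determinant gives

$$\lambda^2\tau_0=f_0+e^{\eta_3}f_1,\qquad f_0=\hat x^2+\hat y^2+1,\qquad f_1=(\hat x+i\sigma)^2+\hat y^2+1.$$

For fixed $f_0\ge1$, the largest value of $|f_1/f_0|^2$ is

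$$1+2\sigma^2f_0^{-1}-\sigma^2(4-\sigma^2)f_0^{-2}.$$

Also $f_1/f_0\to1$ at infinity. Maximizing over $f_0$ shows that complete regularity holds exactly when $a<a_*$, where

$$a_*=\sqrt{1-\sigma^2/4}\quad(\sigma^2\le3),\qquad a_*=\frac1{\sigma^2-1}\quad(\sigma^2\ge3).$$

If $\Omega_3\ne W(p)P$, the variables $x,y,t$ realize all the phases. Then $a_*$ is also the exact threshold for regularity on $\mathbb R^3$.

For $\lambda=P=1$ we get $a_*=1/3$. The value $a=e^{-\pi/6}$ used with these parameters in [1, Section 4] exceeds this threshold. The exact solution is then singular, since $\tau_0(0,y,0)=(1+a)y^2+1-3a$.

**Case 3: Unpaired lumps.** Whether the pairing in (14) is necessary depends on the sign of $\kappa$.

**Proposition 1.** *Let $\kappa<0$. Suppose a solution in Theorem 1 is regular on $\mathbb R^3$, and $Z$ has simple eigenvalues off the imaginary axis. Then its data have the form (14) with $L=0$, and $|\delta_j|\le1/\operatorname{Re}p_j$ for all $j$. For every $\kappa>0$ there are regular rational solutions whose eigenvalues are not paired.*

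**Proof.** Each eigenvalue $p$ has a unique velocity $(v_1,v_2)\in\mathbb R^2$ with $v_1-2ipv_2+W(p)=0$. Both $p$ and $-\bar p$ are roots of

$$12z^4+2iv_2z^3-v_1z^2+\kappa/2.$$

If a further eigenvalue $\hat p$ had this velocity, the product of the four roots would give $|p|^2|\hat p|^2=\kappa/24$. This is impossible for $\kappa<0$.

Move with the velocity of $p_j$ and let $t\to\infty$. After division by the diverging $\theta_k$, the function $\tau_0$ converges locally uniformly. The limit is $\theta_j$ if $-\bar p_j$ is not an eigenvalue. Otherwise it is

$$\theta_j(\bar\theta_j-\bar\delta_j)+(2\operatorname{Re}p_j)^{-2}.$$

The first limit has a nondegenerate zero as a map $\mathbb R^2\to\mathbb C$. So does the second if $|\delta_j|>1/\operatorname{Re}p_j$. Its zeros are then $\theta_j=s\delta_j$ with $s(1-s)|\delta_j|^2=(2\operatorname{Re}p_j)^{-2}$, and its Jacobian in $\theta_j$ is $(1-2s)|\delta_j|^2\ne0$. A zero of nonzero topological degree persists for large $t$, contrary to regularity.

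For $\kappa>0$, choose distinct $p,q>0$ with $p^2q^2=\kappa/24$, so that $W(p)=W(q)$. Take $Z=\operatorname{diag}(p,-q)$ and $c_1=c_2=0$. With $\xi=x+W(p)t$,

$$\tau_0=\xi^2+4pq\,y^2+(p+q)^{-2}+2i(q-p)\xi y,$$

which has positive real part. ∎

## 5. Summary and discussion

Every rational solution of (1) on the background $(1,0)$ is one of the determinants (7), subject to (9). For the hybrids (14), regularity at all real phases is decided by a linear matrix inequality of size $N$, because the kernel equations become linear in $FF^\#$. For lumps and breathers, the admissible deformations form the convex domain (16). Under the hypothesis of Theorem 3, the matrix condition is also necessary for boundedness in $x,y,t$ at all transverse positions.

Two questions remain open. First, for one fixed choice of phases, or for three or more lumps, we have shown only that complete regularity is sufficient for regularity on $\mathbb R^3$. Second, Theorem 1 includes multiple eigenvalues, but the regularity criteria assume distinct nodes.
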